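\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm}

\def\bbN{\mathbb{N}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calI{\mathcal{I}}
\def\calK{\mathcal{K}}
\def\calN{\mathcal{N}}
\def\frakg{\mathfrak{g}}
\def\wt{\operatorname{wt}}

\title{Quantum loop groups and total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the real characters of the Grothendieck ring of a Hernandez-Leclerc category
of simply laced type which are nonnegative on all simple modules. When the level is large enough,
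they form the product of an open orthant with Lusztig's totally nonnegative unipotent monoid,
and finitely many simple modules suffice to test nonnegativity.
As an application, the prime Serre tensor ideals of the category are indexed by the Weyl group.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
The finite dimensional simple modules of a quantum loop group form a basis of a commutative ring
with nonnegative structure constants.
Hernandez and Leclerc introduced in \cite{HL10} monoidal subcategories $\calC_\ell$
whose Grothendieck rings are finitely generated, and related them to cluster algebras.
By the work of Qin \cite{Q17} and Kashiwara-Kim-Oh-Park \cite{KKOP24}, the cluster monomials
are classes of simple modules, called reachable.
Varagnolo and Vasserot realized the Kirillov-Reshetikhin modules in the critical K-theory
of quiver varieties \cite{VV23}, and predicted such a realization for every reachable module.
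Further cases are treated by Naoi in \cite{Na26}.
In general, however, there are simple modules which are not reachable.
In this paper we determine the notion of positivity defined by the whole basis of simple modules.

Our first motivation is to compare this basis with the cluster structure.
The central problem in this direction is the conjecture of Hernandez and Leclerc that
each real simple module is reachable. Sakamoto proved it in acyclic type \cite{S26}.
We do not prove this conjecture, nor any new case of it, and our results are more modest
than the conjecture or the constructions of \cite{VV23}.
We answer a weaker question: the simple modules, real or not, define exactly the closure of the
positive part of the cluster variety.

Our second motivation is total positivity.
Lusztig's monoid $U_{\geqslant0}$ is the set of points of a unipotent group where
the dual canonical basis is nonnegative, see \cite{L94}.
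By \cite{HL15}, this basis consists of the simple modules whose spectral parameters
lie in an interval of length $h$, the Coxeter number.
We extend Lusztig's description to all longer intervals.
The Grothendieck ring is then the ring of functions on a double Bott-Samelson cell \cite{SW21}.
Total positivity for spaces of this kind was studied by Bao and He \cite{BH22},
who define it geometrically and not by means of a basis.
In type $A$ the ring is a quotient of the coordinate ring of a Grassmannian \cite{HL10},
and our statement is close to known properties of the totally nonnegative Grassmannian.
We do not know an earlier statement in types $D$ and $E$.

Our last motivation is the classification of tensor ideals.
The category of all finite dimensional modules is rigid, so it has no nonzero proper Serre tensor ideal.
The categories $\calC_\ell$ are not rigid, and they do have such ideals.
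For quiver Hecke algebras, prime Serre ideals were constructed by Vashaw and Yakimov \cite{VY19}.
We list all of them for the categories considered here.

We now describe the results.
Let $\frakg$ be a simple Lie algebra of type $A$, $D$ or $E$. Fix integers $a,b$ such that
\begin{equation}\label{wide}b-a+1\geqslant h.\end{equation}
Let $\calC$ be the category of the modules whose composition factors have highest monomials
in the variables $Y_{i,p}$ with $a\leqslant p\leqslant b$, subject to the usual parity condition.
The category $\calC_\ell$ is the case $a=0$, $b=2\ell+1$.
Let $X$ be the space of ring homomorphisms $K_0(\calC)\to\bbR$.
Let $X_{\geqslant0}$ and $X_{>0}$ be the sets of those which are nonnegative, respectively positive,
on each simple module. Define $X'_{>0}$ in the same way for the interval $[a+h,b]$.
The sets $X_{>0}$ and $X'_{>0}$ are open orthants. They consist of the
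evaluations of truncated $q$-characters at positive numbers.
This is explained in Section 2. In Sections 3 and 4 we obtain our main result.

\begin{theorem}\label{thm:A}
\hfill
\begin{enumerate}
\item The set $X_{\geqslant0}$ is the closure of $X_{>0}$ in $X$.
\item There is a finite set $\Sigma$ of simple modules such that each $\varphi\in X$
which is nonnegative on $\Sigma$ belongs to $X_{\geqslant0}$.
\item There is an explicit homeomorphism $X_{\geqslant0}\simeq X'_{>0}\times U_{\geqslant0}$
which takes $X_{>0}$ onto $X'_{>0}\times U_{>0}$.
\end{enumerate}
\end{theorem}

So $X_{\geqslant0}$ is a disjoint union of cells $X_w$ indexed by the Weyl group $W$.
By an ideal of $\calC$ we mean a Serre subcategory which is stable under tensor product with any object.
An ideal is prime if it is proper, and contains $M$ or $M'$ whenever it contains $M\otimes M'$.
Let $\calI_w$ consist of the modules whose class vanishes on $X_w$. Section 5 is devoted to
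the next theorem.

\begin{theorem}\label{thm:B}
\hfill
\begin{enumerate}
\item The map $w\mapsto\calI_w$ is a bijection from $W$ to the set of prime ideals of $\calC$.
We have $\calI_{w'}\subset\calI_w$ if and only if $w\leqslant w'$ in the Bruhat order.
\item Some tensor power of a module $M$ lies in the ideal generated by a module $M'$
if and only if each $\calI_w$ which contains $M'$ contains $M$.
\end{enumerate}
\end{theorem}

In particular, the poset of prime ideals of $\calC_\ell$ is independent of $\ell$ for $2\ell+2\geqslant h$.
Three ingredients enter the proof of Theorem \ref{thm:A}.
\begin{itemize}[leftmargin=5mm]
\item[-] Duality forces a nonnegative character to be strictly positive on the simple modules of
the interval $[a+h,b]$, see Lemma \ref{lem:dual}.
\item[-] In the quantum Grothendieck ring, commutators with some fundamental modules lying outside $\calC$
give derivations of $K_0(\calC)$ with nonnegative matrices in the basis of simple modules, see
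Proposition \ref{prop:E}.
\item[-] The classes of Kirillov-Reshetikhin modules are generalized minors, see Proposition \ref{prop:minors}.
\end{itemize}
The derivations come from the relations in \cite{HL15}. Their quantum versions are familiar
in the theory of bosonic extensions \cite{KKOP25}, and their positivity rests on \cite{VV03}.
The description of Kirillov-Reshetikhin classes by minors is known, see \cite{FL25}.
We include a short proof in our conventions.
Pushing a nonnegative point to the interior by a positive flow is an idea of Lusztig \cite{L94},
see also \cite{GKL22}.
Appendix A gives the existence statement for characters which is needed in Section 5.

\subsection{Notation and conventions}
Let $I$ be the set of vertices of the Dynkin diagram. We write $i\sim j$ for adjacent vertices.
Let $\alpha_i$, $\varpi_i$, $s_i$ be the simple roots, fundamental weights and simple reflections.
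Let $w_0$ be the longest element of $W$ and $\nu$ its length. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

Let $G$ be the group of real points of the split simply connected group of type $\frakg$.
Fix a pinning, with torus $T$, unipotent subgroups $U$, $U^-$ and homomorphisms $\iota_i:SL_2(\bbR)\to G$. Put
$$x_i(z)=\iota_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
\bar s_i=\iota_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
B_i(z)=x_i(z)\,\bar s_i=\iota_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}.$$
For $w\in W$ let $\bar w$ be the product of the $\bar s_i$ along a reduced word.
Let $\Delta_i$ be the matrix coefficient of the $i$th fundamental representation such that
$\Delta_i(u^-du)=\varpi_i(d)$ for $u^-\in U^-$, $d\in T$, $u\in U$.
It is invariant under $\iota_j(SL_2(\bbR))$ on both sides if $j\neq i$.

Given a reduced word $(j_1,\dots,j_l)$ of $w$, let $U_w$ be the set of products
$x_{j_1}(t_1)\cdots x_{j_l}(t_l)$ with $t_1,\dots,t_l>0$. By \cite{L94} it is a cell which depends only on $w$,
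and its closure is $\bigsqcup_{v\leqslant w}U_v$.
We have $U_{>0}=U_{w_0}$ and $U_{\geqslant0}=\bigsqcup_wU_w$.

Modules are finite dimensional type 1 modules over the quantum loop group of $\frakg$,
whose parameter $\zeta$ is not a root of unity.
From now on Grothendieck rings have real coefficients, and a module and its class are denoted by the same symbol.
We write $x\geqslant0$ if $x$ is a linear combination of simple modules with nonnegative coefficients.
A character is an $\bbR$-algebra homomorphism to $\bbR$.

\section{Grothendieck rings of intervals}

\subsection{Basics on $q$-characters}
Choose $\epsilon:I\to\{0,1\}$ such that $\epsilon_i\neq\epsilon_j$ if $i\sim j$. Set
$$\widehat I=\{(i,p)\in I\times\bbZ\,;\,p\equiv\epsilon_i\ \mathrm{mod}\ 2\},\quad
J(p,p')=\{(i,r)\in\widehat I\,;\,p\leqslant r\leqslant p'\}.$$
For $(i,p)\in\widehat I$ write $Y_{i,p}=Y_{i,\zeta^p}$ and
$A_{i,p+1}=Y_{i,p}Y_{i,p+2}\prod_{j\sim i}Y_{j,p+1}^{-1}$.
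We write $m'\leqslant m$ if the monomial $m/m'$ is a product of $A_{i,s}$'s.
Let $L(m)$ be the simple module with dominant highest monomial $m$.
The fundamental and Kirillov-Reshetikhin modules are
$$z_{i,p}=L(Y_{i,p}),\qquad KR_i(p,p')=L\Big(\prod_{r\,;\,(i,r)\in J(p,p')}Y_{i,r}\Big).$$
An empty product gives the trivial module.

The $q$-character is an injective ring homomorphism \cite{FR99}.
If $m$ is supported in $J(p,p')$, then the monomials of the $q$-character of $L(m)$
are products of $m$ and of some $A_{i,s}^{-1}$ with $s>p$, see \cite{FM01}.
If $m'\leqslant m$ is dominant, looking at the largest and smallest index $s$ shows that
\begin{equation}\label{inside}
m/m'\ \text{is a product of variables}\ A_{i,s}\ \text{with}\ p<s<p'.
\end{equation}
Thus the $L(m)$ with $m$ supported in $J(p,p')$ span a subring.
It is the polynomial ring in the $z_{i,r}$ with $(i,r)\in J(p,p')$, compare \cite[\S3]{HL10}.

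We use the three intervals
$$J=J(a,b),\qquad J'=J(a+h,b),\qquad J^0=J(a,a+h-1).$$
Let $K$, $K'$, $K^0$ be the corresponding rings. Let $\calB$ and $\calB'$ be the bases of simple modules
of $K$ and $K'$. By \eqref{wide} we have $J=J'\sqcup J^0$. Hence $K=K'\otimes K^0$, and
$X=\bbR^J$ with coordinates $z_{i,p}$.

\subsection{Truncation and duality}
Deleting from a $q$-character the monomials which involve some $Y_{i,p}$ with $p>b$
gives the truncated $q$-character
$$\chi:K\to\bbR[Y_{i,p}^{\pm1}\,;\,(i,p)\in J].$$
It is an injective ring homomorphism, see \cite[\S6]{HL10}, \cite[\S3]{HL16}.
For $y\in\bbR_{>0}^J$ let $\varphi_y\in X$ be the evaluation of $\chi$ at $y$.
The next lemma does not use \eqref{wide}, so it applies to $J'$ as well.

\begin{lemma}\label{lem:positive}
\hfill
\begin{enumerate}
\item Each $L\in\calB$ is a nonzero Laurent polynomial with nonnegative coefficients
in the elements $KR_i(p,b)$ with $(i,p)\in J$.
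\item A character belongs to $X_{>0}$ if and only if it is positive on these elements.
The map $y\mapsto\varphi_y$ is a homeomorphism $\bbR_{>0}^J\to X_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the highest monomial of $KR_i(p,b)$, and let $r\in\{b-1,b\}$ be the largest index occurring in it.
Any other monomial of the $q$-character is $\leqslant mA_{i,r+1}^{-1}$, see \cite{N03}, \cite[lem.~4.4]{H06}.
It is deleted by the truncation, so $\chi(KR_i(p,b))=m$.
These monomials $m$ form a basis of the group of Laurent monomials in the $Y_{i,p}$ with $(i,p)\in J$.
Since $\chi$ is injective, and $\chi(L)$ is nonzero with nonnegative coefficients, we get (a).

Each $\varphi_y$ lies in $X_{>0}$. Conversely, let $\varphi$ be positive on all $KR_i(p,b)$. Put
$y_{i,p}=\varphi(KR_i(p,b))/\varphi(KR_i(p+2,b))$.
Then $\varphi$ and $\varphi_y$ agree on all $KR_i(p,b)$, hence on $K$ by (a).
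\end{proof}

One of the two duals of $L(m)$ is the simple module $L(m)^\vee$ whose highest monomial is obtained
from $m$ by the substitution $Y_{i,p}\mapsto Y_{i^*,p-h}$, see \cite{FM01}.

\begin{lemma}\label{lem:dual}
Let $L\in\calB'$. Then $L^\vee\in\calB$. If $\varphi\in X$ is nonnegative on $L$
and on the composition factors of $L\otimes L^\vee$, then $\varphi(L)>0$.
\end{lemma}

\begin{proof}
The substitution takes $J'$ into $J$. The trivial module is a composition factor of $L\otimes L^\vee$.
Therefore $\varphi(L)\varphi(L^\vee)\geqslant1$, and $\varphi(L)\neq0$.
\end{proof}

\subsection{The quantum Grothendieck ring}\label{sec:quantum}
Let $(\calK_t,*)$ be the quantum Grothendieck ring of \cite{N04}, \cite{VV03} for the whole set $\widehat I$,
normalized as in \cite{HL15}. It is a $\bbZ[t^{\pm1/2}]$-subalgebra of a quantum torus in which monomials multiply by
$m*m'=t^{\calN(m,m')/2}mm'$. The form $\calN$ is skew-symmetric and bimultiplicative, and
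\begin{equation}\label{NYA}
\calN(Y_{j,r},A_{i,s})=0\quad\text{unless}\quad j=i\ \text{and}\ r=s\pm1.
\end{equation}
We need four properties. The first two are in \cite{N04}, \cite{VV03}, and are recalled in \cite[\S5]{HL15}.
The last two are \cite[thms.~1.2, 7.3]{HL15}, for a bipartite quiver.

\begin{itemize}[leftmargin=10mm,itemsep=1.5mm]
\item[(Q1)] For a dominant monomial $m$, let $M_t(m)$ be the product of the $(q,t)$-characters of the
fundamental factors of $m$, ordered by the index $p$, and rescaled so that $m$ has coefficient 1.
There is a basis $L_t(m)$ of $\calK_t$ such that
$$L_t(m)\in M_t(m)+\sum_{m'<m}t^{-1}\bbZ[t^{-1}]\,M_t(m').$$
It is fixed by an anti-automorphism, called bar, which inverts $t^{1/2}$.
At $t^{1/2}=1$ it specializes to the basis of simple modules.

\item[(Q2)] The structure constants of this basis belong to $\bbN[t^{\pm1/2}]$.

\item[(Q3)] For $k\in\bbZ$ put $J^k=J(a+kh,a+kh+h-1)$. There are bijections $\beta$ from each $J^k$
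to the set of positive roots such that the weight $\wt(Y_{i,p})=(-1)^k\beta(i,p)$, $(i,p)\in J^k$,
vanishes on all $A_{i,s}$.
Let $e_{j,k}$ be the element $L_t(Y_{i,p})$ with $(i,p)\in J^k$ and $\beta(i,p)=\alpha_j$.
The $L_t(m)$ with $m$ supported in $J^k$ span a subalgebra $\calK_t^k$.
Over $\bbQ(t^{1/2})$ it is the positive half of the quantum group of $\frakg$, with Chevalley generators $e_{j,k}$.
The $L_t(m)$ form its dual canonical basis, up to powers of $t^{1/2}$.
In particular $K^0\simeq\bbR[U]$.

\item[(Q4)] There is a sign $\eta$ such that, for all $i,j\in I$ and $k\geqslant0$,
$$e_{j,-1}*e_{i,k}=t^{\eta(-1)^k(\alpha_j,\alpha_i)}\,e_{i,k}*e_{j,-1}+\delta_{k0}\,\delta_{ij}\,(1-t^{2\eta}).$$
\end{itemize}

Neither the direction of the ordering in (Q1) nor the value of $\eta$ will matter.
By (Q1) and (Q3), the algebra $\calK_t$ is graded by the root lattice, and $L_t(m)$ has degree $\wt(m)$.

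\section{Positive derivations and nonnegative characters}

\subsection{The derivations}

\begin{lemma}\label{lem:product}
There is a sign $\sigma$ with the following property.
Let $Y=Y_{i,r}$ with $r<a$, and let $m$ be a dominant monomial supported in $J$.
Then there are $\gamma\in\frac12\bbZ$ and polynomials $c_n\in t\,\bbN[t]$ such that
\begin{align*}
L_t(Y)*L_t(m)&=t^{\gamma}\Big(L_t(Ym)+\sum_{n<Ym}c_n(t^{\sigma})\,L_t(n)\Big),\\
L_t(m)*L_t(Y)&=t^{-\gamma}\Big(L_t(Ym)+\sum_{n<Ym}c_n(t^{-\sigma})\,L_t(n)\Big).
\end{align*}
\end{lemma}

\begin{proof}
Let $m'\leqslant m$ be dominant. The index $r$ is smaller than each index in $m'$.
So the factor $L_t(Y)=M_t(Y)$ stands at one end of the ordered product $M_t(Ym')$, and this end is always the same.
Multiplying $M_t(m')$ by $L_t(Y)$ on that side gives $t^{\pm\calN(Y,m')/2}M_t(Ym')$.
By \eqref{inside} and \eqref{NYA} we have $\calN(Y,m')=\calN(Y,m)$.
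Hence, by (Q1), the product of $L_t(m)$ by $L_t(Y)$ on that side is a power of $t^{1/2}$ times an element of
$$L_t(Ym)+\sum_{n<Ym}t^{-1}\bbZ[t^{-1}]\,L_t(n).$$
The coefficients are nonnegative by (Q2). This is one of the two formulas.
Applying bar gives the other one.
\end{proof}

\begin{proposition}\label{prop:E}
There is a derivation $E$ of $K$ such that
\begin{enumerate}
\item $E$ is locally nilpotent and vanishes on $K'$,
\item $E(x)\geqslant0$ for each $x\geqslant0$,
\item if $x\geqslant0$ and $E(x)=0$, then $x\in K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\calK^+$ be the $\bbQ(t^{1/2})$-algebra generated by the $e_{i,k}$ with $k\geqslant0$.
By (Q1), (Q3) and \eqref{inside}, it is spanned by the $L_t(m)$ such that all indices in $m$ are $\geqslant a$.
For $j\in I$ and a homogeneous element $x\in\calK^+$, set
\begin{equation}\label{partial}
\partial_j(x)=\frac{e_{j,-1}*x-t^{\eta(\alpha_j,\wt x)}\,x*e_{j,-1}}{1-t^{2\eta}}.
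\end{equation}
Then
$$\partial_j(x*x')=\partial_j(x)*x'+t^{\eta(\alpha_j,\wt x)}\,x*\partial_j(x'),$$
and (Q4) reads $\partial_j(e_{i,k})=\delta_{k0}\delta_{ij}$.
So $\partial_j$ preserves $\calK^+$, and it kills $\calK_t^k$ for $k>0$.
The Grothendieck ring is commutative, and the denominator in \eqref{partial} has a simple zero at $t^{1/2}=1$.
Thus $\partial_j$ specializes to a derivation $E_j$, which vanishes on $K'$.

On $\calK_t^0$ the map $\partial_j$ is one of the two usual skew derivations of the
positive half of the quantum group, up to a power of $t$ on each weight space.
Which one it is does not depend on $j$.
These skew derivations are adjoint to the left and right multiplications by a Chevalley generator.
Therefore, under the isomorphism $K^0\simeq\bbR[U]$, the $E_j$ are the infinitesimal translations
by the Chevalley generators, all on the same side.
It follows that the $E_j$ preserve $K=K'\otimes K^0$, that their common kernel in $K$ is $K'$,
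and that $E=\sum_jE_j$ is locally nilpotent. This proves (a).

Now apply Lemma \ref{lem:product} with $L_t(Y)=e_{j,-1}$, and take $x=L_t(m)$ in \eqref{partial}.
Since $\partial_j(x)$ lies in $\calK^+$, the coefficient of $L_t(Ym)$ in the numerator is zero.
This gives $\eta(\alpha_j,\wt m)=2\gamma$. Hence
$$\partial_j(L_t(m))=t^\gamma\sum_n\frac{c_n(t^\sigma)-c_n(t^{-\sigma})}{1-t^{2\eta}}\,L_t(n),
\qquad
E_j(L(m))=-\sigma\eta\sum_nc_n'(1)\,L(n).$$
The derivatives $c'_n(1)$ are nonnegative, and the sign $-\sigma\eta$ does not depend on $m$.
As $\partial_j(e_{j,0})=1$, this sign is $+1$. So $E_j(x)\geqslant0$ whenever $x\geqslant0$, whence (b).
If moreover $E(x)=0$, then $E_j(x)=0$ for each $j$. This proves (c).
\end{proof}

\subsection{Deformation of nonnegative characters}
Let $\Sigma_0$ be the set of the simple modules which occur in $E^k(KR_i(p,b))$ for some
$(i,p)\in J$ and $k\in\bbN$. It is finite because $E$ is locally nilpotent.
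Let $\Sigma$ be obtained from $\Sigma_0$ by adding the composition factors of $L\otimes L^\vee$ for each
$L\in\Sigma_0\cap\calB'$. By Lemma \ref{lem:dual}, this is a finite subset of $\calB$.
Parts (a) and (b) of Theorem \ref{thm:A} are contained in the next statement.

\begin{proposition}\label{prop:closure}
For $\varphi\in X$ and $s\in\bbR$ set $\varphi^s=\varphi\circ\exp(sE)$.
The following conditions are equivalent.
\begin{enumerate}
\item $\varphi\in X_{\geqslant0}$.
\item $\varphi$ is nonnegative on $\Sigma$.
\item $\varphi^s\in X_{>0}$ for each $s>0$.
\item $\varphi$ lies in the closure of $X_{>0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\exp(sE)$ is an automorphism of $K$. So $\varphi^s$ is a character, and it tends to $\varphi$ as $s\to0$.
This gives (c)$\Rightarrow$(d). The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear.

Assume (b). Let $x=KR_i(p,b)$ with $(i,p)\in J$. Let $l$ be the largest integer such that $E^l(x)\neq0$.
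For each $k$, the element $E^k(x)$ is a nonnegative combination of elements of $\Sigma_0$.
Hence $\varphi(E^k(x))\geqslant0$.
By Proposition \ref{prop:E}(c), the simple modules which occur in $E^l(x)$ belong to $\Sigma_0\cap\calB'$.
Lemma \ref{lem:dual} shows that $\varphi$ is positive on them. Thus, for $s>0$,
$$\varphi^s(x)\geqslant\frac{s^l}{l!}\,\varphi(E^l(x))>0.$$
Now (c) follows from Lemma \ref{lem:positive}(b).
\end{proof}

\section{Nonnegative characters and the unipotent monoid}

\subsection{Kirillov-Reshetikhin modules as minors}
For $a\leqslant p\leqslant b$ we define a polynomial map $g_p:X\to G$ by
$$g_p=\prod_{i\,;\,(i,p)\in\widehat I}B_i(z_{i,p}).$$
The factors commute, because the vertices involved are pairwise non adjacent.

\begin{proposition}\label{prop:minors}
For $i\in I$ and $a\leqslant p\leqslant p'\leqslant b$, we have
$KR_i(p,p')=\Delta_i(g_{p'}g_{p'-1}\cdots g_p)$ in $K$.
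\end{proposition}

\begin{proof}
Let $D_i(p,p')$ be the right hand side, with the value 1 for an empty product. We use induction on $p'-p$.
If $(i,p)$ or $(i,p')$ is not in $\widehat I$, then removing that end of the interval changes neither side.
If $p=p'$ and $(i,p)\in\widehat I$, then both sides are $z_{i,p}$.

Assume that $p<p'$ and that $(i,p),(i,p')\in\widehat I$.
Put $g=g_{p'-1}\cdots g_{p+1}$, $z=z_{i,p}$ and $z'=z_{i,p'}$. Put also
$$d_{00}=\Delta_i(g),\quad d_{01}=\Delta_i(g\bar s_i),\quad
d_{10}=\Delta_i(\bar s_i^{-1}g),\quad d_{11}=\Delta_i(\bar s_i^{-1}g\bar s_i).$$
The factors $B_j$ with $j\neq i$ in $g_p$ and $g_{p'}$ can be moved to the outside and dropped.
A computation in the two dimensional representation of $SL_2$ then gives
\begin{align*}
D_i(p+2,p'-2)&=d_{00},&D_i(p,p'-2)&=z\,d_{00}+d_{01},\\
D_i(p+2,p')&=z'd_{00}-d_{10},&D_i(p,p')&=zz'd_{00}+z'd_{01}-z\,d_{10}-d_{11}.
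\end{align*}
By \cite[thm.~1.17]{FZ99} we have $d_{00}d_{11}-d_{01}d_{10}=\prod_{j\sim i}\Delta_j(g)$. Hence
$$D_i(p,p'-2)\,D_i(p+2,p')=D_i(p,p')\,D_i(p+2,p'-2)+\prod_{j\sim i}D_j(p+1,p'-1).$$
This is the T-system, which the Kirillov-Reshetikhin modules satisfy by \cite{N03}.
We conclude by induction, since $K$ is a domain.
\end{proof}

\subsection{The classification}\label{sec:class}
List the elements of $J^0$ as $(i_1,p_1),\dots,(i_\nu,p_\nu)$ with $p_1\geqslant\dots\geqslant p_\nu$.
The word $(i_1,\dots,i_\nu)$ consists of $h$ alternating blocks of commuting reflections.
It is the bipartite reduced word of $w_0$.
Set $w_k=s_{i_1}\cdots s_{i_k}$ and $z_k=z_{i_k,p_k}$, and define
$$g'=g_bg_{b-1}\cdots g_{a+h},\qquad
u=u_1u_2\cdots u_\nu,\qquad u_k=\bar w_{k-1}\,x_{i_k}(z_k)\,\bar w_{k-1}^{-1}.$$
The $u_k$ run through the positive root subgroups. So $(z_1,\dots,z_\nu)\mapsto u$ is an isomorphism
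of varieties $\bbR^\nu\to U$.
We have $B_{i_1}(z_1)\cdots B_{i_k}(z_k)=u_1\cdots u_k\,\bar w_k$, and $\bar w_k^{-1}u_l\,\bar w_k\in U$ for $l>k$.
Therefore
\begin{equation}\label{prefix}
\Delta_i\big(g'B_{i_1}(z_1)\cdots B_{i_k}(z_k)\big)=\Delta_i(g'u\,\bar w_k).
\end{equation}

Let $\Omega\subset X$ be the set of characters $\varphi$ whose restriction $\varphi'$ to $K'$ lies in $X'_{>0}$.
The element $g'$ depends only on $\varphi'$. By Proposition \ref{prop:minors},
each $\Delta_i(g')=KR_i(a+h,b)$ is positive on $\Omega$.
So there is a Gauss decomposition $g'=u^-d\,u^+$ with $u^-\in U^-$, $d\in T$, $u^+\in U$,
whose factors are continuous functions of $\varphi'$. We set
$$n(\varphi)=u^+u.$$
The map $\varphi\mapsto(\varphi',n(\varphi))$ is a homeomorphism $\Omega\to X'_{>0}\times U$.
We can now give the precise form of Theorem \ref{thm:A}(c).

\begin{theorem}\label{thm:class}
We have $X_{\geqslant0}\subset\Omega$. For $\varphi\in\Omega$,
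\begin{enumerate}
\item $\varphi\in X_{>0}$ if and only if $n(\varphi)\in U_{>0}$,
\item $\varphi\in X_{\geqslant0}$ if and only if $n(\varphi)\in U_{\geqslant0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusion follows from Lemma \ref{lem:dual}.
By Proposition \ref{prop:minors} and \eqref{prefix}, we have on $\Omega$
\begin{equation}\label{chamber}
KR_{i_k}(p_k,b)=\Delta_{i_k}(g'u\,\bar w_k)=\Delta_{i_k}(g')\cdot\Delta_{i_k}(n\,\bar w_k).
\end{equation}
The first factor is positive, and so is $KR_i(p,b)$ for $(i,p)\in J'$.
By Lemma \ref{lem:positive}(b), the character $\varphi$ lies in $X_{>0}$ if and only if
$\Delta_{i_k}(n(\varphi)\,\bar w_k)>0$ for $k=1,\dots,\nu$.
By the criterion of Berenstein and Zelevinsky \cite[thm.~1.5]{BZ97}, these $\nu$ inequalities define
$U_{>0}$ inside $U$. This proves (a).

By Proposition \ref{prop:closure}, the set $X_{\geqslant0}$ is the closure of $X_{>0}$ in $\Omega$.
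Since $U_{\geqslant0}$ is the closure of $U_{>0}$ in $U$, part (b) follows from (a).
\end{proof}

We set $X_w=\{\varphi\in\Omega\,;\,n(\varphi)\in U_w\}$. It is a cell of dimension $|J'|+\ell(w)$.

\begin{remark}
Let $\frakg=\mathfrak{sl}_2$ and $K=\bbR[z_0,z_2]$, with $K'=\bbR[z_2]$.
The three dimensional Kirillov-Reshetikhin module has class $z_0z_2-1$.
We have $E=\partial/\partial z_0$ and $n=x(z_0-z_2^{-1})$. The set $X_{\geqslant0}$ is given by
$z_2>0$ and $z_0z_2\geqslant1$. Its two cells are the interior and the boundary hyperbola.
\end{remark}

\section{Tensor ideals}

\subsection{The supports of nonnegative characters}
The support of $\varphi\in X_{\geqslant0}$ is the set of the $L\in\calB$ such that $\varphi(L)>0$.

\begin{lemma}\label{lem:constant}
All characters in $X_w$ have the same support.
\end{lemma}

\begin{proof}
Parametrize $X'_{>0}$ by $y\in\bbR_{>0}^{J'}$ as in Lemma \ref{lem:positive}.
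Put $n=x_{i_1}(t_1)\cdots x_{i_\nu}(t_\nu)$.
The value of $L\in\calB$ at the corresponding point of $\Omega$ is a rational function $f(y,t)$,
which is polynomial in $t$.
The minors $\Delta_{i_k}(n\bar w_k)$ are nonzero polynomials in $t$ with nonnegative coefficients \cite{BZ97}.
Hence, by \eqref{chamber} and Lemma \ref{lem:positive}(a), we have $f=P/Q$,
where $P$ and $Q$ are nonzero polynomials in $y,t$ with nonnegative coefficients.

Since $f$ is polynomial in $t_k$, the order of $P$ in $t_k$ is at least that of $Q$.
Thus the restriction of $f$ to $t_k=0$ is either zero, or the quotient of the lowest coefficients of $P$ and $Q$.
In the second case it has the same form as $f$, and we can repeat the argument.
So, on each open face of the orthant $t\geqslant0$, the function $f$ is identically zero or everywhere positive.
The word $(i_1,\dots,i_\nu)$ contains a reduced word of $w$, hence $U_w$ is the image of such a face.
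\end{proof}

Let $S_w\subset\calB$ be this support. A module lies in $\calI_w$ if and only if it has no composition factor in $S_w$.
For any $\varphi\in X_w$, this means that $\varphi$ vanishes on the module.
Since $\varphi$ is multiplicative, $\calI_w$ is a prime ideal.

\begin{lemma}\label{lem:simple}
For $i\in I$ and $v\in W$, the element $\Delta_i(g'u\bar v)$ of $K$ belongs to $\calB$.
\end{lemma}

\begin{proof}
To a word $(j_1,\dots,j_N)$ one attaches a seed, with the quiver of the word and the cluster variables
$\Delta_{j_k}(B_{j_1}(z_1)\cdots B_{j_k}(z_k))$.
A braid move gives a change of the variables $z$ which preserves the product of the matrices,
and the seeds of the two words are then mutation equivalent, see \cite[\S3]{SW21}.

Take the word obtained by reading $J$ with decreasing $p$.
By Proposition \ref{prop:minors}, its cluster consists of the $KR_i(p,b)$.
This is one of the seeds of Kirillov-Reshetikhin modules in \cite{KKOP24}.
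By the main theorem of loc.~cit., each cluster variable obtained from it by mutations is the class of a simple module.

The word ends with the reduced word $(i_1,\dots,i_\nu)$ of $w_0$.
By braid moves, replace this part by a reduced word of $w_0$ which begins with a reduced word of $v$.
This does not change $g'$, nor the product $u\bar w_0$ of the last $\nu$ matrices.
The formula \eqref{prefix} holds for any reduced word.
So $\Delta_i(g'u\bar v)$ is either a cluster variable of the new seed or equal to 1.
\end{proof}

\begin{proposition}\label{prop:Bruhat}
We have $S_w\subset S_{w'}$ if and only if $w\leqslant w'$.
\end{proposition}

\begin{proof}
If $w\leqslant w'$, then $X_w$ lies in the closure of $X_{w'}$. Hence $S_w\subset S_{w'}$.

Let $W_i$ be the stabilizer of $\varpi_i$ in $W$.
The minor $\Delta_i(n\bar v)$ is not identically zero on $U_w$ exactly when the extremal vector of weight $v\varpi_i$
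lies in the Demazure module attached to $w^{-1}$. This is the condition $vW_i\leqslant w^{-1}W_i$.
On $\Omega$ we have $\Delta_i(g'u\bar v)=\Delta_i(g')\Delta_i(n\bar v)$. So Lemmas \ref{lem:constant}
and \ref{lem:simple} give
$$\Delta_i(g'u\bar v)\in S_w\iff vW_i\leqslant w^{-1}W_i.$$
Assume that $S_w\subset S_{w'}$. Taking $v=w^{-1}$, we get $w^{-1}W_i\leqslant(w')^{-1}W_i$ for each $i$.
Deodhar's criterion \cite[thm.~2.6.1]{BB05} gives $w\leqslant w'$.
\end{proof}

\subsection{The classification of prime ideals}

\begin{proof}[Proof of Theorem $\ref{thm:B}$]
For (a), in view of Proposition \ref{prop:Bruhat}, it remains to see that each prime ideal $\calI$ is one of the $\calI_w$.
Let $S$ be the set of simple modules outside $\calI$. Assume that $S\neq S_w$ for all $w$.
For each $w$ with $S_w\subset S$, choose $L_w\in S\setminus S_w$. Let $M$ be the tensor product of these modules.
Since $\calI$ is prime, we have $M\notin\calI$.
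Proposition \ref{prop:exist} yields $\varphi\in X_{\geqslant0}$ which vanishes on $\calI$ and satisfies $\varphi(M)>0$.
By Theorem \ref{thm:class} it lies in some cell $X_w$. Then $S_w\subset S$, so $L_w$ is a tensor factor of $M$.
But $\varphi(L_w)=0$, a contradiction.

In (b), the condition is necessary because the $\calI_w$ are prime.
Conversely, assume that the ideal generated by $M'$ contains no tensor power of $M$.
By Zorn's lemma, it lies in an ideal $\calI$ which is maximal among those containing no such power.
Let $N,N'\notin\calI$. By maximality, there are an integer $k$ and a module $N_1$ such that each composition factor of
$M^{\otimes k}$ lies in $\calI$ or occurs in $N\otimes N_1$. There are $k'$, $N'_1$ with the same property for $N'$.
If $N\otimes N'$ were in $\calI$, then $M^{\otimes(k+k')}$ would be in $\calI$, because $K$ is commutative.
So $\calI$ is prime. By (a), it is an ideal $\calI_w$ which contains $M'$ but not $M$.
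\end{proof}

\appendix

\section{Existence of nonnegative characters}

We use Krivine's representation theorem, see \cite{K64}, \cite[thm.~5.4.4]{M08}.
Let $R$ be a commutative $\bbR$-algebra. Let $P\subset R$ contain $\bbR_{\geqslant0}$ and be stable under sums and products.
Assume that for each $f\in R$ there is a constant $C$ with $C-f\in P$.
The theorem says that an element of $R$ lies in $P$ if it is positive at each character of $R$ which is nonnegative on $P$.
The growth argument below is of the kind used for asymptotic spectra of semirings, see \cite{F23}.

\begin{proposition}\label{prop:exist}
Let $\calI$ be a prime ideal of $\calC$, and let $M\notin\calI$.
There is a character $\varphi\in X_{\geqslant0}$ which vanishes on $\calI$ and satisfies $\varphi(M)>0$.
\end{proposition}

\begin{proof}
Let $A$ be the quotient of $K$ by the span of $\calI$.
The simple modules outside $\calI$ form a basis of $A$ with structure constants in $\bbN$.
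We order $A$ by means of this basis.
Let $V$ be the direct sum of the trivial module and of the fundamental modules of $\calC$.
Let $v$ and $x$ be the images of $V$ and $M$ in $A$.
Let $A_k$ be the span of the basis elements which occur in $v^k$.
We have $A_k\subset A_{k+1}$ and $A_kA_l\subset A_{k+l}$.
We also have $A=\bigcup_kA_k$, because each simple module occurs in a tensor product of fundamental ones.
Inside $A[v^{-1}]$, consider
$$R=\{f/v^k\,;\,k\in\bbN,\ f\in A_k\},\qquad P=\{f/v^k\,;\,k\in\bbN,\ f\in A_k,\ f\geqslant0\}.$$
For $f\in A_k$ we have $Cv^k-f\geqslant0$ if $C$ is large. So Krivine's theorem applies.

Choose $d$ such that $x\in A_{d-1}$. We claim that there is a character $\psi$ of $R$, nonnegative on $P$,
with $\psi(x/v^d)>0$. Assume the contrary, and fix a real number $c>(\dim V)^d$.
Each such character takes the value 1 on $1-cx/v^d$, so this element lies in $P$.
Thus $v^{l+d}\geqslant c\,v^lx$ in $A$ for some $l$. By induction,
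$$v^{l+kd}\geqslant c^k\,v^lx^k,\qquad k\in\bbN.$$
The sum of the coefficients of the left hand side is at most $(\dim V)^{l+kd}$.
Since $\calI$ is prime, the element $v^lx^k$ is nonzero, and its coefficients are in $\bbN$.
Hence $c^k\leqslant(\dim V)^{l+kd}$ for all $k$. This contradicts the choice of $c$, and proves the claim.

The element $x/v^d$ is the product of the elements $x/v^{d-1}$ and $1/v$ of $P$. Therefore $\psi(1/v)>0$.
So $\psi$ extends to $A[v^{-1}]$, which is the localization of $R$ at $1/v$.
Its pull-back to $K$ is the required character.
\end{proof}

\end{document}
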